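\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\w}{\omega}
\newcommand{\diam}{\diamondsuit}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\rest}{\mathbin{\restriction}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\Ev}{\mathsf{E}}
\newcommand{\finishclaim}{\hfill\ensuremath{_{Claim}\square}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\htop}{ht}
\DeclareMathOperator{\otp}{otp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{mydef}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}

\begin{document}

\title{Diamonds on trees and one Cohen real}
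\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guzm\'an and L\'opez-Callejas that $\diam$ is consistent with the failure of $\diam_T$ for some nonspecial Aronszajn tree $T$. The tree is defined from a single Cohen real, added after diamond has been destroyed on a stationary set. As a result, no preservation theorem for trees is needed.
\end{abstract}

\maketitle

\section{Introduction}

Todorcevic \cite{stationary} extended the pressing down lemma to nonspecial trees of height $\w_1$, and Brodsky \cite{brodsky} built on this a theory of stationary subsets of such a tree. Guzm\'an and L\'opez-Callejas \cite{GL} then formulated the corresponding guessing principle $\diam_T$. They showed that for nonspecial $\w_1$-trees it implies Jensen's $\diam$, and that for Suslin trees it is equivalent to $\diam$. Their main result \cite[Theorem 6.1]{GL} says that the equivalence can fail: consistently, $\diam$ holds while $\diam_T$ fails for a nonspecial Aronszajn tree $T$.

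Their proof begins with a tree, constructed by Shelah from a form of $\diam^*$, whose nonspeciality is concentrated on a bistationary set $S$ of levels. An iteration of length $\w_2$ then destroys $\diam(S)$. The main difficulty is to keep the tree nonspecial along the way. For this they introduce a game played inside countable models, show that the resulting class of forcings preserves stationary subsets of trees, and prove an iteration theorem for that class. A second class of forcings, with its own iteration and preservation theorems, takes care of $\diam$.

We remove the difficulty by adding the tree \emph{last}. For any stationary set $S$ of limit ordinals, one Cohen real adds a nonspecial Aronszajn tree whose levels outside $S$ form a special set, and the proof of nonspeciality is one application of Fodor's lemma. Being countable, Cohen forcing neither destroys $\diam$ nor revives $\diam(S)$. The iteration therefore has no tree to preserve. Nor does it have to preserve a ground model $\diam$-sequence, since one can be read off its first coordinate. The only results about iterations that we use are the textbook ones on properness and the $\w_2$-chain condition.

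The ingredients have the following sources. The consistency of $\diam+\neg\diam(S)$ is due to Shelah \cite{whitehead}. We include a full proof of the version we need; the construction of lower bounds in it is an instance of his $E$-completeness \cite[Chapter V, \S1]{proper}, which also underlies the $\sigma(S)$-closed forcings of \cite{GL}. Composing a coherent sequence with a Cohen real is the method of Todorcevic's proof \cite{pairs} of Shelah's theorem \cite{solovay} that a Cohen real adds a Suslin tree. Closer still is Todorcevic's almost-Suslin tree $T(\rho_1)$ obtained from a Cohen real \cite[Theorem 15]{baire}, which is recalled in \cite[Section 4]{GL}; see also \cite{HM}. What we add is the change in the order of the two steps and the adaptation of the Cohen real construction to $S$.

Section 2 fixes notation and gives a criterion for the failure of $\diam_T$. Section 3 proves the theorem. Section 4, which that proof does not use, shows how to make the tree Hausdorff as well. We end with two questions.

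\section{Preliminaries and a criterion for the failure of $\diam_T$}

Our terminology is that of \cite{GL}. Trees have a root. We write $t\down$ for the set of strict predecessors of a node $t$, $\htop(t)$ for its height, $T_\alpha$ for the $\alpha$th level of $T$, and $T\rest Y$ for $\bigcup_{\alpha\in Y}T_\alpha$. An \emph{$\w_1$-tree} has height $\w_1$ and countable levels. It is \emph{Aronszajn} if it has no cofinal branch, and \emph{well-pruned} if each node has extensions on all higher levels. A subset of $T$ is \emph{special} if it has a map into a countable set that is injective on chains.

\begin{mydef}[\cite{brodsky,GL}]
Let $T$ be a nonspecial tree of height $\w_1$.
\begin{enumerate}
\item A set $B\subseteq T$ belongs to $NS^T$ if there is $f\colon B\to T$ with special fibers such that $f(t)<_Tt$ for all $t\in B$ other than the root.
\item $\diam_T$ asserts that there are sets $D_t\subseteq t\down$, for $t\in T$, such that $\{t\in T\mid X\cap t\down=D_t\}\notin NS^T$ for every $X\subseteq T$.
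\end{enumerate}
\end{mydef}

All we need to know about $NS^T$ is that it contains every special set, as witnessed by the map sending each node to the root.

From now on, $S$ denotes a stationary set of nonzero countable limit ordinals. It is convenient to work with a strong form of $\neg\diam(S)$.

\begin{mydef}
An \emph{$S$-candidate} is a sequence $\vec A=(A_\alpha\mid\alpha\in S)$ in which each $A_\alpha$ is a countable subset of $2^\alpha$. A function $h\in2^{\leq\w_1}$ \emph{evades} $\vec A$ if $h\rest\alpha\notin A_\alpha$ for all $\alpha\in S$ with $\alpha\leq\dom(h)$. We write $\Ev(S)$ for the statement that every $S$-candidate is evaded by some $h\colon\w_1\to2$.
\end{mydef}

The next lemma uses the same projection to heights as the proof in \cite{GL} that $\diam_T$ implies $\diam$.

\begin{lemma}\label{criterion}
Assume $\Ev(S)$. If $T$ is a nonspecial $\w_1$-tree and $T\rest(\w_1\setminus S)$ is special, then $\diam_T$ fails.
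\end{lemma}

\begin{proof}
Let $D_t\subseteq t\down$ be given for $t\in T$, and let $a_t\in2^{\htop(t)}$ be the characteristic function of $\{\htop(s)\mid s\in D_t\}$. Choose $h\colon\w_1\to2$ evading the candidate given by $A_\alpha=\{a_t\mid t\in T_\alpha\}$, and put $X=\{s\in T\mid h(\htop(s))=1\}$. If $X\cap t\down=D_t$, then $h\rest\htop(t)=a_t$, so $\htop(t)\notin S$. Hence the nodes that guess $X$ form a special set.
\end{proof}

Apart from the rudiments of forcing and stationary sets, we quote two standard facts.

\begin{fact}[{\cite[Chapter III, Theorems 3.2 and 4.1]{proper}}]\label{iteration}
Assume $\mathsf{CH}$. A countable support iteration of length at most $\w_2$ of proper forcings of size at most $\w_1$ is proper and $\w_2$-cc. If its length is less than $\w_2$, then it has a dense subset of size at most $\w_1$ and preserves $\mathsf{CH}$.
\end{fact}

\begin{fact}[{\cite[Chapter II, proof of Theorem 5.9]{kunen}}]\label{coherent}
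There are injections $e_\alpha\colon\alpha\to\w$, for $\alpha<\w_1$, such that $e_\alpha$ and $e_\beta\rest\alpha$ differ at only finitely many places whenever $\alpha<\beta$.
\end{fact}

\section{$\diam$ does not imply $\diam_T$}

\begin{theorem}[Guzm\'an and L\'opez-Callejas]\label{main}
If $\mathsf{ZFC}$ is consistent, then so is $\mathsf{ZFC}+\diam$ together with the existence of a well-pruned nonspecial Aronszajn tree $T$ for which $\diam_T$ fails.
\end{theorem}

In view of Lemma \ref{criterion}, there are three things to do:
\begin{enumerate}
\item Force $\diam+\Ev(S)$, keeping $S$ stationary (Proposition \ref{model}).
\item Check that adding a Cohen real preserves $\diam+\Ev(S)$ (Lemma \ref{cohen}).
\item Define from that real a nonspecial Aronszajn tree which is special outside $S$ (Proposition \ref{tree}).
\end{enumerate}

For the first step, we add evading functions by initial segments.

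\begin{mydef}
For an $S$-candidate $\vec A$, let $\bQ(\vec A)$ be the set of all $q\in2^{<\w_1}$ that evade $\vec A$, ordered by reverse inclusion.
\end{mydef}

\begin{lemma}\label{step}
Let $\vec A$ be an $S$-candidate.
\begin{enumerate}
\item For each $\beta<\w_1$, the conditions with domain at least $\beta$ are dense in $\bQ(\vec A)$. Thus the generic function has domain $\w_1$ and evades $\vec A$.
\item $\bQ(\vec A)$ is proper.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $q$ be a condition with domain $\gamma$; we may assume $\beta\geq\gamma+\w$. The set $\bigcup\{A_\alpha\mid\alpha\in S,\ \alpha\leq\beta\}$ is countable, so some $r\in2^{\gamma+\w}$ extending $q$ is an initial segment of none of its members. Since $S$ misses the interval $(\gamma,\gamma+\w)$, every extension of $r$ with domain $\beta$ is a condition.

(2) Let $\kappa$ be large, let $M\preceq\mathsf H(\kappa)$ be countable with $\vec A\in M$, let $\delta=M\cap\w_1$, and let $q_0\in M$ be a condition. Choose $\{a_n\mid n\in\w\}\subseteq2^\delta$, including $A_\delta$ in case $\delta\in S$, and enumerate the dense sets that belong to $M$. Given $q_n\in M$, append to it one bit that disagrees with $a_n$. The result is a condition in $M$; extend it to some $q_{n+1}\in M$ in the $n$th dense set. By (1), the union of the $q_n$ has domain $\delta$. It differs from every $a_n$, so it is a condition, and it is $(M,\bQ(\vec A))$-generic.
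\end{proof}

\begin{proposition}[essentially Shelah]\label{model}
Assume $\mathsf{GCH}$ and suppose that $\w_1\setminus S$ is stationary. Then some proper forcing forces $\diam+\Ev(S)$.
\end{proposition}

\begin{proof}
Let $\bP=\langle\bP_\xi,\dot\bQ_\xi\mid\xi<\w_2\rangle$ be a countable support iteration of forcings of the form $\bQ(\vec A)$. At stage $0$ use the sequence of empty sets, so that $\bQ_0=2^{<\w_1}$. By Fact \ref{iteration} and induction, $\mathsf{CH}$ holds at each stage and the iterands have size $\w_1$, so $\bP$ is proper and $\w_2$-cc. An $S$-candidate of the final model is coded by a subset of $\w_1$, and hence appears at an intermediate stage. Each $\bP_\xi$ with $\xi<\w_2$ has a dense subset of size at most $\w_1$, over which there are at most $\w_2$ nice names for such codes. The usual bookkeeping therefore lets us treat every $S$-candidate of the final model, and then $\bP$ forces $\Ev(S)$.

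Let $g\colon\w_1\to2$ be the function added by $\bQ_0$, and define $d_\alpha\in2^\alpha$ by $d_\alpha(\gamma)=g(\alpha+\gamma)$. We show that $(d_\alpha\mid\alpha<\w_1)$ is a $\diam$-sequence in the final model, identifying sets with their characteristic functions.

Let $p\in\bP$, let $\dot x$ name a function from $\w_1$ to $2$, and let $\dot C$ name a club. Take a countable $M\preceq\mathsf H(\kappa)$ containing these objects and the iteration, with $\delta=M\cap\w_1\notin S$. Choose $p=p_0\geq p_1\geq\cdots$ in $M$ meeting every open dense subset of $\bP$ that belongs to $M$. Each name in $M$ for a countable ordinal is decided by some $p_n$, and by elementarity its value is below $\delta$. Apply this to $\dot x(\gamma)$ and $\min(\dot C\setminus\gamma)$ for $\gamma<\delta$. We obtain $y\in2^\delta$ in the ground model such that any lower bound of the $p_n$ forces $\dot x\rest\delta=y$ and $\delta\in\dot C$.

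\begin{claim}
The sequence $(p_n)_{n\in\w}$ has a lower bound $q$ with $\dom(q(0))=\delta$.
\end{claim}

\textit{Proof of the Claim.}
We define $q$ by recursion, with support contained in $M$, so that $q\rest\xi\leq p_n\rest\xi$ for all $n$. Nothing has to be done at limit stages. If $\xi\notin M$, let $q(\xi)$ be trivial; so is each $p_n(\xi)$, as the support of $p_n$ is a subset of $M$.

Suppose that $\xi\in M$. For $n\in\w$ and $\gamma<\delta$, the sets
\[
\{r\in\bP\mid r\rest\xi\text{ decides }\dom(p_n(\xi))\}
\quad\text{and}\quad
\{r\in\bP\mid r\rest\xi\Vdash\gamma\in\dom(r(\xi))\}
\]
belong to $M$ and are open dense, the second by Lemma \ref{step}(1). So each of them contains some $p_m$. It follows that $q\rest\xi$ forces the $p_n(\xi)$ to form a chain of functions whose domains are below $\delta$ and cofinal in $\delta$. As $\delta\notin S$, their union is forced to be a condition of $\dot\bQ_\xi$. Let $q(\xi)$ name this union.\finishclaim

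\smallskip
Now strengthen $q$ by replacing $q(0)$ with $q(0)\conc y$. The new condition extends $p$, and it forces $\delta\in\dot C$ and $\dot d_\delta=y=\dot x\rest\delta$.
\end{proof}

We turn to the Cohen real. Let $\bC$ be the set of finite \emph{nondecreasing} sequences of natural numbers, ordered by reverse inclusion. It is countable and atomless, so it is a presentation of Cohen forcing. The generic function $c\colon\w\to\w$ is nondecreasing and unbounded, and therefore finite-to-one. The two arguments in the next lemma are well known (compare the exercises to \cite[Chapter VII]{kunen}).

\begin{lemma}\label{cohen}
Forcing with $\bC$ preserves both $\diam$ and $\Ev(S)$.
\end{lemma}

\begin{proof}
Assume $\diam$ in $V$. As $\bC$ is countable, there are sets $N_\alpha\subseteq\alpha\times\bC$ such that every $N\subseteq\w_1\times\bC$ in $V$ satisfies $N\cap(\alpha\times\bC)=N_\alpha$ for stationarily many $\alpha$. Write $N[c]=\{\gamma\mid\exists n\ (\gamma,c\rest n)\in N\}$. Every subset of $\w_1$ in $V[c]$ has the form $N[c]$ for such an $N$, and $N[c]\cap\alpha=N_\alpha[c]$ wherever $N$ is guessed. Since $\bC$ preserves stationary sets, $(N_\alpha[c]\mid\alpha<\w_1)$ is a $\diam$-sequence in $V[c]$.

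Next assume $\Ev(S)$ in $V$, and let $\vec A$ be an $S$-candidate in $V[c]$. Fix in $V$ names $\dot a_{\alpha,n}$, for $\alpha\in S$ and $n\in\w$, such that every member of $A_\alpha$ is the value of some $\dot a_{\alpha,n}$. In $V$, the sets
\[
B_\alpha=\{a\in2^\alpha\mid\exists p\in\bC\ \exists n\in\w\ (p\Vdash\dot a_{\alpha,n}=\check a)\}
\]
are countable, so some $h\colon\w_1\to2$ in $V$ evades $(B_\alpha\mid\alpha\in S)$. Since $A_\alpha\cap V\subseteq B_\alpha$, the same $h$ evades $\vec A$.
\end{proof}

The tree exploits two features of $c$. Being finite-to-one, $c$ will let us specialize the nodes that have a last value. Being constant on long intervals, it will erase the finitely many differences between suitable $e_\alpha$ and $e_\beta$.

\begin{proposition}\label{tree}
If $S\in V$ and $c$ is $\bC$-generic over $V$, then in $V[c]$ there is a well-pruned nonspecial Aronszajn tree $T$ such that $T\rest(\w_1\setminus S)$ is special.
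\end{proposition}

\begin{proof}
Fix $(e_\alpha\mid\alpha<\w_1)\in V$ as in Fact \ref{coherent}, and let $U_\alpha$ be the set of functions $u\colon\alpha\to\w$ that differ from $e_\alpha$ at finitely many places. Each $U_\alpha$ is a countable set of finite-to-one functions, and for $\alpha<\beta$ restriction maps $U_\beta$ onto $U_\alpha$. Put
\[
\alpha^*=\begin{cases}\alpha&\text{if }\alpha\in S\cup\{0\},\\ \alpha+1&\text{otherwise,}\end{cases}
\qquad\qquad
T_\alpha=\{c\circ u\mid u\in U_{\alpha^*}\},
\]
and order $T=\bigcup_{\alpha<\w_1}T_\alpha$ by inclusion. Because $S$ contains no successor ordinal, $\alpha\mapsto\alpha^*$ is strictly increasing. Hence $T$ is a well-pruned $\w_1$-tree whose $\alpha$th level is $T_\alpha$. Its nodes are finite-to-one functions.

\begin{claim}
$T\rest(\w_1\setminus S)$ is special. In particular, $T$ has no cofinal branch.
\end{claim}

\textit{Proof of the Claim.}
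A node $t\in T_\alpha$ with $\alpha\notin S\cup\{0\}$ has a last value $t(\alpha)$. Label $t$ with this value and the finite number of times that $t$ takes it. If $s\subsetneq t$ have the same last value, then $t$ takes it more often than $s$ does, so their labels differ. The root gets a label of its own. The second assertion follows because $\w_1\setminus S$ is uncountable.\finishclaim

\begin{claim}\label{nonspecial}
$T$ is nonspecial.
\end{claim}

\textit{Proof of the Claim.}
Work in $V$, and suppose that some condition forces $\dot f\colon\dot T\to\w$ to be injective on chains. For each $\alpha\in S$, extend that condition to decide $\dot f(\dot c\circ e_\alpha)$. As $\bC$ is countable, there are $p\in\bC$, $n\in\w$ and a stationary $S'\subseteq S$ such that for all $\alpha\in S'$ the chosen extension is $p$ and the value is $n$.

Let $k=\dom(p)$, and let $F_\alpha=e_\alpha\cap(\alpha\times k)$ be the part of $e_\alpha$ with values below $k$. For $\alpha\in S'$, this finite set is contained in $\gamma\times k$ for some $\gamma<\alpha$. By Fodor's lemma one $\gamma$ works for uncountably many $\alpha$, so there are $\alpha<\beta$ in $S'$ with $F_\alpha=F_\beta$.

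Consequently, if $\xi<\alpha$ and $e_\alpha(\xi)\neq e_\beta(\xi)$, then both values are at least $k$. There are only finitely many such $\xi$, so all these values lie in an interval $[k,m)$ with $m>k$. Extend $p$ to a condition $q$ of length $m$ that is constant on $[k,m)$. Then $q$ forces $\dot c\circ e_\alpha\subsetneq\dot c\circ e_\beta$, and it also forces $\dot f$ to take the value $n$ at both nodes. This is a contradiction.\finishclaim

\smallskip
The two claims prove the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Begin with a model of $\mathsf{GCH}$ and a stationary set $S$ of nonzero limit ordinals whose complement in $\w_1$ is stationary. Force as in Proposition \ref{model}; by properness, $S$ remains stationary. Then force with $\bC$. The final model satisfies $\diam+\Ev(S)$ by Lemma \ref{cohen} and contains the tree $T$ of Proposition \ref{tree}. By Lemma \ref{criterion}, $\diam_T$ fails there.
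\end{proof}

\section{The tree may be taken Hausdorff}

As in \cite{GL}, we have not required Aronszajn trees to be \emph{Hausdorff}, that is, to have nodes of limit height determined by their predecessors. The tree above is not Hausdorff at the limit levels outside $S$. This can be remedied by letting a cofinal set of bounded values play the role of the last value.

\begin{proposition}
In Proposition \ref{tree}, and hence in Theorem \ref{main}, $T$ can be taken to be a subset of $\w^{<\w_1}$ closed under initial segments. In particular, it can be taken Hausdorff.
\end{proposition}

\begin{proof}
Work first in $V$. For each nonzero limit $\delta<\w_1$, fix a cofinal set $C_\delta=\{0=\delta_0<\delta_1<\cdots\}$ of order type $\w$. Call a subset of $\w_1$ \emph{small} if it differs finitely from a finite, possibly empty, union of sets $C_\delta$ with $\delta\notin S$. Small sets have order type below $\w^2$, and they are closed under finite unions and under intersections with intervals. A countable ordinal $\alpha$ has only countably many small subsets, and if $\alpha\in S$ they are all bounded in $\alpha$.

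Call $u\colon\alpha\to\w$ \emph{thin} if $u^{-1}[k]=\{\xi\mid u(\xi)<k\}$ is small for all $k\in\w$. For functions with the same domain, let $u\sim v$ mean that both are bounded on the set where they differ. This is an equivalence relation.

In place of Fact \ref{coherent}, define $e_0=\emptyset$, $e_{\alpha+1}=e_\alpha\conc0$ and, for limit $\delta$ and $\xi\in[\delta_n,\delta_{n+1})$,
\[
e_\delta(\xi)=\begin{cases}0&\text{if }\delta\notin S\text{ and }\xi=\delta_n,\\ \max\{n,e_{\delta_{n+1}}(\xi)\}&\text{otherwise.}\end{cases}
\]
By induction, each $e_\beta$ is thin and $e_\beta\rest\alpha\sim e_\alpha$ for $\alpha<\beta$. Only the limit step needs comment. For $k>0$, the set $e_\delta^{-1}[k]$ is the union of the sets $e_{\delta_{n+1}}^{-1}[k]\cap[\delta_n,\delta_{n+1})$ for $n<k$, together with $C_\delta$ if $\delta\notin S$, so it is small. Also, on each interval $[\delta_n,\delta_{n+1})$ with $n<j$ we have $e_\delta\sim e_{\delta_{n+1}}\sim e_{\delta_j}$, so $e_\delta\rest\delta_j\sim e_{\delta_j}$ for every $j$.

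Let $U_\alpha$ be the set of thin $u\sim e_\alpha$. It is countable, since for some $m$ such a $u$ agrees with $e_\alpha$ outside $u^{-1}[m]$, and is then determined by the small sets $u^{-1}[i]$ for $i\leq m$. For $\alpha<\beta$, restriction maps $U_\beta$ onto $U_\alpha$, as $u\in U_\alpha$ extends to $u\cup(e_\beta\rest[\alpha,\beta))\in U_\beta$. So in $V[c]$ the sets $T_\alpha=\{c\circ u\mid u\in U_\alpha\}$ are the levels of a well-pruned $\w_1$-tree $T\subseteq\w^{<\w_1}$ closed under initial segments. Its nodes are thin, because each $c^{-1}[k]$ is a finite initial segment of $\w$.

If $\alpha\notin S\cup\{0\}$, then $e_\alpha$ vanishes on a cofinal subset of $\alpha$, and every $t\in T_\alpha$ is bounded on that set. Choose $k$ with $t^{-1}[k]$ cofinal in $\alpha$, and label $t$ with $(k,\otp(t^{-1}[k]))\in\w\times\w^2$. If $s\subsetneq t$ receive the same $k$, then $s^{-1}[k]$ is a proper initial segment of $t^{-1}[k]$, so their labels differ. Thus $T\rest(\w_1\setminus S)$ is special and $T$ is Aronszajn.

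Finally, the proof of Claim \ref{nonspecial} applies with two changes. First, for $\alpha\in S'$ the set $F_\alpha$ is determined by the small sets $e_\alpha^{-1}[i]$ for $i\leq k$. These are bounded in $\alpha$, and each bound leaves countably many possibilities, so Fodor's lemma again gives $\alpha<\beta$ in $S'$ with $F_\alpha=F_\beta$. Second, the number $m$ now exists because $e_\alpha\sim e_\beta\rest\alpha$.
\end{proof}

\section{Open questions}

Both here and in \cite{GL}, the failure of $\diam_T$ is inherited from a failure of diamond on a stationary subset of $\w_1$. We do not know whether it can arise in another way.

\begin{question}
If $\diam(S)$ holds for every stationary $S\subseteq\w_1$, must $\diam_T$ hold for every nonspecial Aronszajn tree $T$?
\end{question}

We also do not know whether the Cohen real can be dispensed with.

\begin{question}
If $\diam$ holds and $\diam(S)$ fails for some stationary $S\subseteq\w_1$, must there be a nonspecial Aronszajn tree $T$ for which $\diam_T$ fails?
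\end{question}

\end{document}
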